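\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dL}{\ensuremath{\mathsf{dL}}}
\newcommand{\Zt}{\ensuremath{\mathsf{Z}_2}}
\newcommand{\folr}{\mathrm{FOL}_{\R}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\dom}{\,\&\,}
\newcommand{\ax}[1]{\textsf{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\st}{\operatorname{st}}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\ld}{\operatorname{ldim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}

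\title{Axiomatization of Initial Value Problems:\\ Beyond Open Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Platzer and Qian proved an axiomatization of differential dynamic logic complete for open properties of compact initial value problems. This article determines the exact strength of that axiomatization: it proves a formula about polynomial differential equations if and only if second-order arithmetic does. No restriction is placed on initial conditions, postconditions, time horizons or the nesting of modalities. Completeness for arbitrary semialgebraic properties, closed ones included, follows for several classes of systems. Assuming Schanuel's conjecture, it follows for all bounded-time formulas about linear systems. If the flow is not assumed to exist, then no effective calculus is complete for open safety or for liveness with compact targets.
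\end{abstract}

\section{Introduction}

The verification of cyber-physical systems needs proofs about differential equations whose solutions have no closed form. Differential dynamic logic (\dL) provides a small set of axioms for such proofs, and it is natural to ask how much these axioms can prove. Two basic kinds of formulas express \emph{safety} and \emph{liveness} of an initial value problem (IVP):
\begin{align}
&C\land t=t_0\rightarrow[x'=f(x),t'=1\dom t\le T]\,P,\label{eq:safe}\\
&C\land t=t_0\rightarrow\dia{x'=f(x),t'=1\dom t\le T}\,P.\label{eq:live}
\end{align}
Here $f$ is a rational polynomial vector field, $t_0\le T$ are rational, and $C,P$ are formulas of real arithmetic ($\folr$). Platzer and Qian \cite{PQ25} treated compact $C$. They proved completeness for \eqref{eq:safe} with $P$ open and bounded, for \eqref{eq:live} with $P$ open and a flow that exists up to time $T$, and for the existence of the flow.

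Openness leaves a margin of error, so a good enough numerical approximation can guide the proof. Later completeness theorems \cite{AP26,PQ25b,PQ26,QP26} also need such a margin at positive times. A trajectory that touches the boundary of a closed set leaves none. The closed case is raised in \cite{PQ25}, where it is shown to be at least as hard as the Bounded Continuous Skolem Problem. There could be two obstacles. A true closed property might lack a mathematical proof, or it might have one that the axioms of \dL{} cannot reproduce.

This article removes the second obstacle, for all formulas at once. The calculus throughout is that of \cite{PQ25}, without new axioms. The main results are the following.

\begin{enumerate}
\item \textbf{Completeness relative to analysis} (Theorem~\ref{thm:main}). Let $\varphi$ be any formula of the continuous fragment of \dL, and let $\varphi^\natural$ state its validity in second-order arithmetic \Zt. Then
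\[\vdash_{\dL}\varphi\quad\Longleftrightarrow\quad\Zt\vdash\varphi^\natural .\]
In particular, adding axioms that are justified by ordinary analysis proves no new formula. The three completeness theorems of \cite{PQ25} are short consequences (Corollary~\ref{cor:open}).

\item \textbf{Completeness for arbitrary postconditions} (Theorem~\ref{thm:traj}, Corollary~\ref{cor:uncond}). All true semialgebraic properties of a trajectory are provable if the trajectory satisfies a transcendence condition. Unconditionally, \dL{} is complete for \eqref{eq:safe} with \emph{arbitrary} $C$ and $P$ for planar linear systems, and for linear systems of any dimension with commensurable eigenvalues.

\item \textbf{Completeness for linear systems} (Theorem~\ref{thm:linear}). Assuming Schanuel's conjecture, \dL{} is complete for all bounded-time formulas about linear systems with bounded parameters. These may contain equalities, quantifiers, domain constraints and nested modalities.

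\item \textbf{Incompleteness} (Theorem~\ref{thm:incomplete}). Without the hypothesis that the flow exists, no sound effective calculus is complete for \eqref{eq:safe} with $C$ compact and $P$ open, or for \eqref{eq:live} with $C$ and $P$ both compact.
\end{enumerate}

These results fall short of one natural goal: unconditional completeness for closed properties of \emph{all} compact IVPs whose flows exist. That statement is neither proved nor refuted here. By the first result it is equivalent to the provability in \Zt{} of all its true instances, so it no longer depends on the choice of axioms for differential equations.

\section{Related Work}

\noindent\textbf{\emph{Proof theory of ODEs}}:
\dL{} is complete for semialgebraic invariants \cite{PT20} and for open properties of compact IVPs \cite{PQ25}. The latter result has been extended to strict inequalities under bounded quantifiers \cite{PQ25b}, to robust reachability of hybrid systems \cite{AP26}, and to safety where the boundary may be touched at time zero only \cite{PQ26}. For linear systems, open properties are provable using linear arithmetic \cite{QP26}. The relative completeness theorems of \cite{Pla08,Pla12} use an oracle for the \emph{true} formulas of an undecidable fragment. Theorem~\ref{thm:main} instead compares two effective proof systems.

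The earlier theorems construct proofs directly. The arguments here are model-theoretic, and they produce proofs only by enumeration. They also use modal formulas inside domain constraints. This is allowed in \cite{PQ25} but not in \cite{PQ25b,PQ26}, and no claim is made about the more restricted calculus.

\smallskip\noindent\textbf{\emph{Definable completeness}}:
Defining the natural numbers by a rotation in \dL{} is due to Platzer \cite{Pla08}. The link between definably complete fields with integers and second-order arithmetic is known; see Fornasiero and Hieronymi \cite{FH15}. The new step is that the axioms of \dL{} force every model to be such a field, and force its modalities to describe the actual solutions of the differential equations.

\smallskip\noindent\textbf{\emph{Schanuel's conjecture and the Skolem Problem}}:
Schanuel's conjecture implies decidability of the real exponential field, also with a restricted sine \cite{MW96}, and of the Bounded Continuous Skolem Problem for linear systems \cite{BDJB10,COW16}. Decidability does not imply that a given calculus is complete. The closest work to Section~\ref{sec:linear} is by Berarducci and Gallinaro \cite{BG26}. They show, under the real form of the conjecture, that definable completeness, $\exp(0)=1$ and $\exp'=\exp$ axiomatize the real exponential field. Proposition~\ref{prop:equiv} is a counterpart, for models of \dL, that includes sine and cosine. Like their proof, it uses o-minimality and applies Ax's theorem in residue fields. Lemma~\ref{lem:rigid} is a version of Wilkie's desingularization \cite{Wil96}, and Lemma~\ref{lem:ax} follows Kirby \cite{Kir10}. Theorem~\ref{thm:traj} uses the idea of \cite{COW16} that transcendence excludes accidental tangencies.

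\smallskip\noindent\textbf{\emph{Undecidability}}:
Reachability and blow-up are undecidable for polynomial ODEs \cite{Hai08,GBC08}. Section~\ref{sec:incomplete} combines Richardson's encoding of integers by sines \cite{Ric68} with blow-up, to fit the exact forms \eqref{eq:safe} and \eqref{eq:live}.

\section{Preliminaries}

\subsection{Differential Dynamic Logic}

Terms are rational polynomials. Formulas are built from comparisons of terms by connectives, quantifiers and the modalities $[x'=f(x)\dom Q]P$ and $\dia{x'=f(x)\dom Q}P$, where $P,Q$ are arbitrary formulas. The vector field $f$ may mention further variables, which act as parameters. The diamond holds if the solution from the current state reaches $P$ after some time $s\ge0$ and satisfies $Q$ throughout $[0,s]$. The box is its dual. A formula is \emph{valid} if it holds in all real states. Appendix~\ref{app} lists the axioms that are used. One of them is a derived rule.

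\begin{theorem}[Rule \ax{dInv} \cite{PT20}]
For $P,Q\in\folr$, if $P\rightarrow[x'=f(x)\dom Q]P$ is valid, then it is provable.
\end{theorem}

First-order reasoning with equality applies to all formulas, as it does in the derivations of \cite{PQ25}. Thus variables may be renamed, and $x=y\land\varphi(x)\rightarrow\varphi(y)$ is available, where $\varphi(y)$ arises by renaming $x$ to a fresh $y$ throughout. In full \dL{} this is supplied by the assignment axioms \cite{Pla17}.

Regard each modal formula as a predicate symbol applied to its free variables. A \emph{model} is a first-order structure in which all provable formulas hold under all assignments. The provable formulas are closed under first-order consequence. By G\"odel's completeness theorem, \emph{a formula is provable if and only if it holds in every model}. The domain $K$ of a model is a real closed field. The reals form a model, and so does every elementary extension of a model. \emph{Definable} means definable by a \dL{} formula with parameters from $K$.

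\subsection{Definable Completeness and Second-Order Arithmetic}

An ordered field with additional structure is \emph{definably complete} if every nonempty definable subset that is bounded above has a supremum. Definable functions then satisfy the intermediate, extreme and mean value theorems and Taylor's formula \cite{Mil01,Ser08}. Two consequences are used repeatedly.

\begin{itemize}
\item \emph{Uniqueness.} Consider $y'=h(s,y)$, where $h$ is polynomial in $y$ with continuous definable coefficients. Two definable solutions that agree once agree on their common interval. Indeed, near a time of agreement the mean value theorem bounds the maximum of their difference by half of itself. So the times of agreement form an open and closed definable set.
\item \emph{Invariant ideals.} If a polynomial ideal is closed under the Lie derivative $\Lie$ of a vector field, then definable solutions that meet its zero set stay in it. Indeed, its generators satisfy a homogeneous linear ODE along each solution.
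\end{itemize}

An element of $K$ is \emph{finite} if it is bounded in absolute value by an ordinary integer. It then has a standard part $\st(a)\in\R$.

Second-order arithmetic \Zt{} has full induction and comprehension. Real numbers and continuous functions are coded in it in the usual way \cite{Sim09}. For a formula $\varphi$, the sentence $\varphi^\natural$ says that $\varphi$ holds for all real values of its variables. Each modality is spelled out by quantifying over continuous solutions on compact intervals.

\section{Completeness Relative to Analysis}

\begin{theorem}[Completeness relative to analysis]\label{thm:main}
A formula $\varphi$ is provable in \dL{} if and only if $\Zt\vdash\varphi^\natural$.
\end{theorem}

In a model, a modal formula is at first just an uninterpreted predicate. The main step is to recover solutions of the differential equation from these predicates.

\begin{theorem}[Structure of models]\label{thm:models}
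Every model $K$ is definably complete. For each ODE $x'=f(x)$, all values of its parameters and each $a\in K^n$, the following hold.
\begin{enumerate}
\item There is a definable solution $\gamma_a:[0,T_a)\to K^n$ with $\gamma_a(0)=a$ and $0<T_a\le\infty$. If $T_a<\infty$, then $\gamma_a$ is unbounded.
\item $\dia{x'=f(x)\dom Q}P$ holds at $a$ if and only if there is $s\in[0,T_a)$ such that $P$ holds at $\gamma_a(s)$ and $Q$ holds on $\gamma_a([0,s])$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ax{DG} and \ax{DGi}, adding a fresh clock $t'=1$ does not change the truth value of a modality, whatever the initial value of $t$. So it suffices to consider $z'=g(z)$ with $z=(x,t)$ and $g=(f,1)$. Let $t(a)$ be the clock coordinate of $a$. Write $a\leadsto b$ if $\dia{z'=g(z)}z=w$ holds for $z=a$ and $w=b$. This relation is definable, and it is reflexive by \ax{DX}.

\emph{Step 1: modalities in terms of $\leadsto$.} The equivalence $P(z)\leftrightarrow\exists w\,(z=w\land P(w))$ is provable, and \ax{G} and \ax{K} allow its use under a modality. Axiom \ax{B}$'$ moves $\exists w$ out of a diamond. Axiom \ax{V} moves $P(w)$ out, since $z$ is not free in it. Hence $\dia{z'=g(z)}P$ holds at $a$ if and only if $P(b)$ for some $b$ with $a\leadsto b$. The same argument applies to $-g$, whose reachability relation is the converse of $\leadsto$ by \ax{Dadj}. Axiom $[\&]$ now shows that $\dia{z'=g(z)\dom Q}P$ holds at $a$ if and only if there is $b$ with
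\begin{equation}\label{eq:past}
a\leadsto b,\qquad P(b),\qquad Q(c)\text{ for all }c\leadsto b\text{ with }t(c)\ge t(a).
\end{equation}

\emph{Step 2: definable completeness.} For the ODE $t'=1$, axiom $\dia{'}$ identifies $\leadsto$ with $\le$. By \eqref{eq:past}, its modalities have their usual meaning. Suppose that a nonempty definable set $X\subseteq K$ is bounded above but has no supremum. Let $P(t)$ say that $t$ is not an upper bound of $X$, and choose $a$ with $P(a)$.

Let $y\ge a$ be such that $P$ holds on $[a,y)$. Then $P(y)$ holds, for otherwise there would be a smaller upper bound, and it would lie in $[a,y)$. So some element of $X$ exceeds $y$, and $P$ holds on an interval to the right of $y$. This verifies the right side of \ax{RI} at $a$. Hence $[t'=1]P$ holds at $a$, contradicting the boundedness of $X$.

\emph{Step 3: the points reachable from $a$ form a curve.} Rule \ax{dInv} for the invariant $t>t(a)\lor z=a$, with $a$ as a parameter, gives
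\begin{equation}\label{eq:mono}
a\leadsto b\quad\Longrightarrow\quad t(a)<t(b)\text{ or }a=b.
\end{equation}
Suppose $a\leadsto b_1$ and $a\leadsto b_2$. Let $Q_i(z)$ be $z\leadsto b_i$, and let $P$ be $z=b_1\lor z=b_2$. By \eqref{eq:past}, both $\dia{z'=g\dom Q_i}P$ hold at $a$. By \ax{Uniq}, so does $\dia{z'=g\dom Q_1\land Q_2}P$. Taking $c=b$ in \eqref{eq:past} gives $b\in\{b_1,b_2\}$ with $b\leadsto b_1$ and $b\leadsto b_2$. So $b_1$ and $b_2$ are comparable under $\leadsto$. With \eqref{eq:mono}, it follows that there is at most one point $\gamma_a(s)$ reachable from $a$ with clock $t(a)+s$, and that
\begin{equation}\label{eq:chain}
\gamma_a(r)\leadsto\gamma_a(s)\qquad\text{whenever both exist and }r\le s.
\end{equation}

Suppose that no reachable point has clock value $\theta>t(a)$. Then $[z'=g]\,t\ne\theta$ holds at $a$. The formula $t<\theta$ is a valid invariant under the domain constraint $t\neq\theta$. So \ax{dC} and \ax{dInv} give $[z'=g]\,t<\theta$. The domain of $\gamma_a$ is therefore an initial segment of $[0,\infty)$.

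\emph{Step 4: the curve is a solution.} Let $b=\gamma_a(s)$ and $\eta>0$. By real arithmetic there are $\rho,h>0$ such that $\norm{g(z)-g(b)}\le\eta$ for $\norm{z-b}\le\rho$, and $h(\norm{g(b)}+\eta)<\rho$. Put $\Delta=t-t(b)$. Conjoin these conditions on the parameters $b,\eta,\rho,h$ with
\[\Delta\ge0\ \land\ \big(\Delta\le h\rightarrow\norm{z-b-\Delta g(b)}\le\eta\Delta\big).\]
The resulting $\folr$ formula is a valid invariant over $\R$. Indeed, the estimate persists while $\norm{z-b}\le\rho$, and for $\Delta\le h$ it forces $\norm{z-b}<\rho$. By \ax{dInv} and \eqref{eq:chain}, $\gamma_a$ has right derivative $g(b)$ at $s$. The same argument for $-g$ and $-\Delta$ gives the left derivative.

\emph{Step 5: the solution is maximal.} Suppose that $\gamma_a$ and its domain are both bounded. Then $[z'=g]\norm{x}^2\le M$ and $[z'=g]\,t\le\theta$ hold at $a$ for some $M,\theta\in K$. Axiom \ax{BDG}, with $x$ as the ghost, gives $[t'=1]\,t\le\theta$, which is false. Continuous definable functions are bounded on closed bounded intervals. So the domain has the form $[0,T_a)$, and (1) holds.

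\emph{Step 6: domain constraints.} Let $b=\gamma_a(s)$. By \eqref{eq:chain}, the points $c$ in \eqref{eq:past} include $\gamma_a([0,s])$. Conversely, given such a $c$, put $r=t(c)-t(a)\in[0,s]$. The solutions $\gamma_c$ and $\gamma_a(r+\cdot)$ both equal $b$ at time $s-r$. By uniqueness, $c=\gamma_a(r)$. This proves (2).
\end{proof}

\begin{lemma}[Arithmetic in a model]\label{lem:arith}
Every model $K$ is the field of reals of a model $(N,\mathcal X)$ of \Zt. Here $N\subseteq K$ is definable, and $\mathcal X$ is a uniformly definable family that contains every definable subset of $N$.
\end{lemma}

\begin{proof}
Let $\zeta=c+is$ be the solution of $c'=-s$, $s'=c$ with $\zeta(0)=1$. It has norm one, so it is global. Uniqueness gives $\zeta(u+v)=\zeta(u)\zeta(v)$. If $c$ stayed positive on $[0,\infty)$, then $s$ would increase and $c'\le-s(1)<0$ would hold on $[1,\infty)$, which is impossible. So $c$ has a least positive zero $h$. Then $c,s>0$ on $(0,h)$, and $\zeta(h)=i$. Put
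\[N=\{u\ge0:\zeta(hu)^4=1\}.\]
This set contains $0$ and $1$, misses $(0,1)$, and is closed under sums and nonnegative differences. Distinct elements therefore differ by at least $1$. By definable completeness, $N$ is unbounded and each nonempty definable subset of $N$ has a least element. So $N$ satisfies induction for all definable sets. In particular it is closed under products, and it is a model of Peano arithmetic.

For $r\in[0,1)$ put $X_r=\{n\in N:\lfloor3^{n+1}r\rfloor\equiv1\bmod 3\}$, and let $\mathcal X$ consist of these sets. Given a definable $X\subseteq N$, define $m_0=0$ and $m_{n+1}=3m_n+1_X(n)$ by recursion in $N$. Then $r=\sup_n m_n3^{-n}$ satisfies $m_n\le3^nr\le m_n+\frac12$, so $X_r=X$. Quantifiers over $\mathcal X$ are thus quantifiers over $K$, and $(N,\mathcal X)$ satisfies full comprehension.

The rationals of $N$ are dense in $K$. Each element of $K$ defines a cut in them that belongs to $\mathcal X$, and each such cut has a supremum in $K$. This identifies $K$ definably with the reals of $(N,\mathcal X)$.
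\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be a model, with $(N,\mathcal X)$ as in Lemma~\ref{lem:arith}. A solution from $a$ that is coded in $\mathcal X$ is definable in $K$. By uniqueness and Theorem~\ref{thm:models}(1), it is a restriction of $\gamma_a$. Conversely, the restriction of $\gamma_a$ to $[0,s]$ is definable and continuous, so it has a code in $\mathcal X$. By Theorem~\ref{thm:models}(2) and induction on formulas, $K$ and $(N,\mathcal X)$ give every formula the same meaning. If $\Zt\vdash\varphi^\natural$, then $\varphi$ holds in every model, so it is provable.

The converse is soundness, applied to the reals of an arbitrary model of \Zt. They form a real closed field, which justifies the rule for real arithmetic. The soundness proofs of the other axioms \cite{Pla12,PT20,TP21}, including those from which \ax{dInv} is derived, use the Picard--Lindel\"of theorem, continuation of solutions, elementary calculus and suprema of definable sets. All of these are available in \Zt. Induction on derivations concludes the proof.
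\end{proof}

\begin{example}
The formula
\[x=1\land t=0\rightarrow[x'=(1-3t^2)x,\,t'=1\dom t\le1]\,x\ge1\]
is provable, because elementary calculus gives $x=\exp(t-t^3)$. The trajectory returns to the boundary $x=1$ exactly at $t=1$. The property is therefore neither open nor robust in the sense of \cite{PQ26}.
\end{example}

\section{Completeness for Compact IVPs}

By Theorem~\ref{thm:models}, proving completeness amounts to comparing solutions in $K$ with real solutions. Parameters are treated as coordinates with derivative zero in this section.

\subsection{Open Properties}

\begin{lemma}[Standard parts]\label{lem:st}
Let $a\in K^n$ be finite, and suppose that the real solution $\gamma$ from $\st(a)$ exists on $[0,\sigma]$. For all finite $s\ge0$ with $\st(s)\le\sigma$, the point $\gamma_a(s)$ exists, is finite, and has standard part $\gamma(\st s)$.
\end{lemma}

\begin{proof}
Choose an ordinary integer $M>\max_{[0,\sigma]}\norm{\gamma}$. Let $s_1$ be the supremum of the $r\le s$ such that $\gamma_a$ exists and has norm at most $M$ on $[0,r]$. By Theorem~\ref{thm:models}(1), $\gamma_a(s_1)$ exists. On $[0,s_1]$, both $\gamma_a'$ and $\gamma_a''$ are bounded by an ordinary integer. By Taylor's formula, $\st\gamma_a(r)$ depends only on $\st(r)$ and extends continuously to a real solution on $[0,\st s_1]$. That solution is $\gamma$. Hence $\norm{\gamma_a(s_1)}<M$, and continuity forces $s_1=s$.
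\end{proof}

The next corollary recovers the main theorems of \cite{PQ25}. Its liveness part needs no hypothesis on the flow, as in \cite{AP26}.

\begin{corollary}[Open properties]\label{cor:open}
Let $C$ be compact and $P$ open. The following are provable when valid: formula \eqref{eq:live}; formula \eqref{eq:safe}, if the flow exists on $[t_0,T]$, which is automatic for bounded $P$; and $C\land t=t_0\rightarrow\dia{x'=f(x),t'=1}\,t\ge T$.
\end{corollary}

\begin{proof}
A finite point whose standard part lies in an open $\folr$-definable set satisfies the defining formula in $K$, since the inclusion of a rational ball transfers to $K$. Apply this to the complement of $C$. It follows that every $a$ satisfying $C$ in $K$ is finite and that $\st(a)$ satisfies $C$. Apply it to $P$ as well. Lemma~\ref{lem:st} then gives all three formulas in $K$. For liveness, use a rational time at which the real solution from $\st(a)$ is in $P$.
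\end{proof}

\subsection{Arbitrary Properties}

Let $z$ denote either $(x,t)$ or $x$. Suppose that the real solution from $x=x_0\in\Q^n$, $t=0$ exists on $[0,T]$, where $T\in\Q^+$, and let $\gamma$ be its $z$-component. Let $I\subseteq\Q[z]$ be the ideal of polynomials vanishing along $\gamma$. It is prime because $\gamma$ is analytic. Put $d=\dim\Q[z]/I$.

\begin{theorem}[Completeness for trajectories]\label{thm:traj}
Suppose that $\td\Q(\gamma(\sigma))\ge d-1$ for all $\sigma\in(0,T]$. If $z=x$, suppose also that $\td\Q(\gamma(T))=d$. Then, for all $P(z),Q(z)\in\folr$, the formula
\[x=x_0\land t=0\rightarrow[x'=f(x),t'=1\dom t\le T\land Q]P\]
is provable if it is valid, and the same holds with a diamond in place of the box.
\end{theorem}

\begin{proof}
Let $\gamma_K$ be the corresponding solution in a model $K$. It exists on $[0,T]$ by Lemma~\ref{lem:st}. The ideal $I$ is closed under $\Lie$, so it vanishes along $\gamma_K$. Let $\mathcal P$ consist of the polynomials outside $I$ that occur in quantifier-free forms of $P$ and $Q$. It suffices to show that $\mathcal P$ runs through the same finite sequence of sign vectors along $\gamma_K$ and along $\gamma$.

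Let $0=\sigma_0<\dots<\sigma_r=T$ list the endpoints and the zeros of the functions $p\circ\gamma$ with $p\in\mathcal P$. Let $\mathfrak p_j\supseteq I$ be the ideal of $\gamma(\sigma_j)$. The claim is that $\mathfrak p_j$ vanishes at $\gamma_K(s_j)$ for some $s_j$ with $\st(s_j)=\sigma_j$, where $s_0=0$ and $s_r=T$.

This is clear for $j=0$, and for $j=r$ if $\mathfrak p_r=I$. In the other cases $\mathfrak p_j\ne I$, so $\mathfrak p_j$ has height one over $I$ by hypothesis. Choose $\pi\in\mathfrak p_j$ with $\Lie\pi\notin\mathfrak p_j$, and a zero $s_j$ of $\pi\circ\gamma_K$, as follows.
\begin{itemize}
\item If $j=r$, then $z=(x,t)$. Take $\pi=t-T$ and $s_r=T$.
\item If $j<r$, take for $\pi$ a suitable Lie derivative of an element of $\mathfrak p_j\setminus I$. Then $\pi\circ\gamma$ has a simple zero at $\sigma_j$. Lemma~\ref{lem:st} and the intermediate value theorem give $s_j$.
\end{itemize}
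The prime $\mathfrak p_j$ is minimal over $I+(\pi)$. So for each $q\in\mathfrak p_j$ there are $u\notin\mathfrak p_j$ and $k\geq 1$ with $uq^k\in I+(\pi)$. Since $u(\gamma_K(s_j))$ has nonzero standard part, $q(\gamma_K(s_j))=0$. This proves the claim.

Consequently every rational polynomial has the same sign at $\gamma_K(s_j)$ as at $\gamma(\sigma_j)$. For $p\in\mathcal P$, let $k$ be least with $\Lie^kp\notin\mathfrak p_j$. By Taylor's formula, for $s$ infinitesimally close to $s_j$, the sign of $p(\gamma_K(s))$ is that of $(s-s_j)^k\,\Lie^kp(\gamma(\sigma_j))$. This is the real sign on the same side of $\sigma_j$. At all other times, Lemma~\ref{lem:st} determines the sign.
\end{proof}

\begin{corollary}[Unconditional completeness]\label{cor:uncond}
\dL{} is complete for the following formulas.
\begin{enumerate}
\item Safety \eqref{eq:safe} with arbitrary $C(x),P(x)\in\folr$ for $x'=Ax$, where $A$ is a rational matrix that is $2\times2$ or whose eigenvalues are rational multiples of one number.
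\item The formulas of Theorem~\ref{thm:traj}, with arbitrary $P(x,t),Q(x,t)\in\folr$, for a scalar ODE with nonconstant squarefree $f$ whose solution exists on $[0,T]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The transcendence theorems used here are in \cite{Bak75}.

(1) Shift time so that $t_0=0$; the case $T=0$ is real arithmetic. In every model the solution from $a$ is $M(s)a$, where $M'=AM$ and $M(0)$ is the identity. So safety is equivalent to safety of the single trajectory $M$ for the postcondition $\forall a\,(C(a)\rightarrow P(Ma))$.

If the eigenvalues are rational multiples of one number, take $z=(M,t)$. Then $d\le2$, and $d=2$ requires a nonzero eigenvalue $\lambda$. For $\sigma>0$, the Hermite--Lindemann theorem says that $\sigma$ and the eigenvalue $e^{\lambda\sigma}$ of $M(\sigma)$ are not both algebraic. So Theorem~\ref{thm:traj} applies.

Otherwise $A$ is $2\times2$ with $\Q$-linearly independent eigenvalues $\lambda_1,\lambda_2$. Take $z=M$, so that $d=2$. For $\sigma>0$, the numbers $e^{\lambda_1\sigma}$ and $e^{\lambda_2\sigma}$ are not both algebraic, by the Gelfond--Schneider theorem. For $\sigma=T$ they are algebraically independent, by the Lindemann--Weierstrass theorem.

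(2) Take $z=(x,t)$. If $f(x_0)=0$, then $d=1$ and the hypothesis is trivial. Otherwise, for suitable branches of the logarithm,
\[\sigma=\sum_{f(\alpha)=0}\frac1{f'(\alpha)}\log\frac{x(\sigma)-\alpha}{x_0-\alpha}.\]
By Baker's theorem, $\sigma>0$ and $x(\sigma)$ are not both algebraic.
\end{proof}

\section{Completeness for Linear Differential Equations}\label{sec:linear}

Schanuel's conjecture states that $\td\Q(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})\ge n$ for all $\Q$-linearly independent complex numbers $z_1,\dots,z_n$.

\begin{definition}
A formula is \emph{bounded linear} if each ODE in it has the form
\[z'=A(u)z+b(u)\dom |t|\le T\land\norm{u}\le T\land Q.\]
Here $z$ contains a clock $t$, the variables $u$ do not occur in $z$, the entries of $A$ and $b$ are rational polynomials, and $T$ is rational.
\end{definition}

\begin{theorem}[Completeness for linear systems]\label{thm:linear}
Assume Schanuel's conjecture. Every valid bounded linear formula is provable.
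\end{theorem}

Suppose that the ODE in \eqref{eq:safe} or \eqref{eq:live} is linear, with parameters that are bounded on $C$. By Theorem~\ref{thm:models}, the formula is equivalent in all models to a bounded linear one. So Theorem~\ref{thm:linear} covers both formulas for arbitrary $P$. An unconditional proof would decide the Bounded Continuous Skolem Problem, by searching for a proof of each instance or of its negation.

\subsection{Exponentials in a Model}

In a model $K$, polynomial ODEs define $\exp,\cos,\sin$ and $\arctan$ on all of $K$. Their usual identities hold by Theorem~\ref{thm:main}. Put
\[e(y)=(y,\exp y,\cos y,\sin y),\]
applied coordinatewise to tuples. Let $\E$ be the language of ordered rings with a symbol for the graph of $e$ on $[-1,1]$. By the addition theorems, $e$ is $\E$-definable on every interval with rational endpoints.

Two published results are needed.
\begin{itemize}
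\item A definably complete expansion of an ordered field by a Pfaffian chain is o-minimal \cite{FS10,Hie13}. Applied to $\exp$, $1/(1+y^2)$ and $\arctan$, this shows that $K$ is o-minimal in $\E$. Basic facts on o-minimality are in \cite{vdD98}.
\item \emph{Ax's theorem} \cite{Ax71}. Let $D$ be a derivation on a field of characteristic zero, with constants $k$. Let $z_1,\dots,z_n$ be $\Q$-linearly independent modulo $k$, where $n\ge1$, and let $w_j\neq0$ satisfy $Dw_j=w_jDz_j$. Then $\td_kk(z,w)\ge n+1$.
\end{itemize}

Call a formula \emph{existential} if it has the form $\exists y\in[-1,1]^m\ \theta(u,e(y))$ with $\theta\in\folr$. Up to equivalence, these formulas are closed under $\land,\lor,\exists$, and they include the atomic $\E$-formulas and their negations.

For $A\subseteq K$, let $\cl(A)$ be the set of elements whose singleton has an existential definition over $A$. It is a real closed field, it is closed under $e$ on finite elements, and $\cl(\cl A)=\cl A$. It contains every finite set that is existential over $A$. Indeed, the $j$-th of $k$ solutions is defined by asserting that $k$ increasing solutions exist and naming the $j$-th.

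Let $F\subseteq K$ be a subfield and $y$ an $m$-tuple of finite elements. A vector $v\in K^m$ is a \emph{direction} of $y$ over $F$ if, for every $p\in F[X]$ with $p(e(y))=0$, the derivative of $p\circ e$ at $y$ along $v$ is zero. Equivalently, there is an $F$-derivation $D:F(e(y))\to K$ with $De(y_j)=v_j\,e'(y_j)$ for all $j$. Call $y$ \emph{rigid} over $F$ if $0$ is its only direction.

Define also
\[\delta(y)=\td_FF(e(y))-2\ld(y/\Lambda),\]
where $\ld(y/\Lambda)$ is the dimension of the $\Q$-span of $y$ modulo $\Lambda$. This is used in two settings: $F=\Lambda=\cl(u)$, or $F=\Q$ and $\Lambda=0$. The value depends only on the span of $y$ modulo $\Lambda$. Three observations follow.

\begin{enumerate}
\item[(a)] \emph{If $y$ is rigid over $F$, then $y\subseteq\cl(F)$.} There are $m$ polynomials $p$ as above for which the $p\circ e$ have independent gradients at $y$. Their nonsingular common zeros in a rational box form a discrete existential set, which is finite by o-minimality.

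\item[(b)] \emph{The space of directions has dimension at least $\delta(y)$.} The $F$-derivations form a space of dimension $\td_FF(e(y))$. Each $y_j$ imposes two linear conditions, one for $\exp$ and one for the pair $(\cos,\sin)$. By the addition theorems, it suffices to impose them on a basis modulo $\Lambda$.

\item[(c)] \emph{Directions can be integrated.} The directions have a basis with entries in $F[e(y)]$. For such a direction write $v_j=V_j(e(y))$ with $V_j\in F[X]$. Define a polynomial vector field $\xi$ that acts on the $j$-th block $(Y,U,C,S)$ of $X$ by $V_j\cdot(1,U,-S,C)$. It maps the ideal $I\subseteq F[X]$ of $e(y)$ into itself. Hence the integral curve of $\xi$ through any zero $e(y^*)$ of $I$ stays in the zero set of $I$. By uniqueness, it also stays on the graph of $e$.
\end{enumerate}

\begin{lemma}[Rigid points]\label{lem:rigid}
Let $S$ be semialgebraic over $F$. If $Y=\{y\in[-1,1]^m:e(y)\in S\}$ is nonempty, then it contains a point that is rigid over $F$.
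\end{lemma}

\begin{proof}
Choose $y\in Y$ with $\td_FF(e(y))$ minimal, and let $I$ be the ideal of $e(y)$ over $F$. Consider the polynomials in a quantifier-free description of $S$ and of the cube. Let $q_1,\dots,q_l$ be those outside $I$, with signs chosen so that they are positive at $e(y)$. Put $q=\prod_k q_k$, and let $Z$ be the set of $y^*\in[-1,1]^m$ such that $I$ vanishes and all $q_k\ge0$ at $e(y^*)$. This set is closed and bounded. A point $y^*\in Z$ with $q(e(y^*))>0$ lies in $Y$, so by minimality its ideal is exactly $I$.

Let $v$ and $\xi$ be as in (c). Let $H$ be one of the polynomials $q$ and $(2+Y_j)q$, where $Y_j$ is the coordinate of $y_j$. The function $H\circ e$ attains a positive maximum on $Z$ at some $y^*$. The integral curve through $e(y^*)$ stays over $Z$ for small positive and negative times. So $\xi H$ vanishes at $e(y^*)$, which gives $\xi H\in I$. Evaluating these relations at $e(y)$ yields $q(e(y))\,v_j=0$ for all $j$. Thus $v=0$.
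\end{proof}

\begin{lemma}[Lower bound]\label{lem:ax}
If $F=\Lambda=\cl(u)$ and $y\not\subseteq F$, then $\delta(y)\ge1$.
\end{lemma}

\begin{proof}
Take a counterexample with $r=\ld(y/F)$ minimal, and assume that $y$ is a basis modulo $F$. By (a) it is not rigid. So a nonzero direction gives a derivation $D$ on the real closure $L$ of $F(e(y))$. Let $k$ be its field of constants. Change the basis so that $y_1,\dots,y_p$ span the kernel of $D$ in the span of $y$. Then $p<r$, and $e(y_1),\dots,e(y_p)$ lie in $k$. By minimality, $\td_Fk\ge2p$.

The $2(r-p)$ elements $y_j,iy_j$ with $j>p$ are $\Q$-linearly independent modulo $k[i]$. Ax's theorem in $L[i]$ gives $\td_kL\ge2(r-p)+1$. Hence $\delta(y)\ge1$, a contradiction.
\end{proof}

Let $O\supseteq F$ be a convex subring of $K$, with maximal ideal $\mathfrak m$, and denote residues by bars. The residue of $e(y)$ depends only on $\bar y$. Define $\delta(\bar y)$ by the same expression as $\delta(y)$, using these residues.

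\begin{lemma}[Passing to residues]\label{lem:val}
If $F(e(y))\not\subseteq O$, then $\delta(y)\ge\delta(\bar y)+1$.
\end{lemma}

\begin{proof}
Let $L\subseteq K$ be the real closure of $F(e(y))$. Let $W$ be the $\Q$-span of $y$ and the finite elements of $\Lambda$. Then $e(W)\subseteq L$. Since $\Lambda\cap\mathfrak m=0$,
\begin{equation}\label{eq:kernel}
\dim(W\cap\mathfrak m)=\ld(y/\Lambda)-\ld(\bar y/\Lambda).
\end{equation}
As $\td_FL$ is finite, the convex subrings of $L$ containing $O\cap L$ form a finite chain $O_0\subsetneq\dots\subsetneq O_\rho=L$. By hypothesis, $\rho\ge1$. Let $\mathfrak m_j$ be the maximal ideal of $O_j$, and put $L_j=O_j/\mathfrak m_j$ and $W_j=W\cap\mathfrak m_j$. It suffices to prove, for $j<\rho$, that
\begin{equation}\label{eq:step}
\td_FL_{j+1}-\td_FL_j\ge2q+1,\qquad\text{where }q=\dim W_j/W_{j+1}.
\end{equation}
Summing these inequalities and using \eqref{eq:kernel} then proves the lemma.

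The real closed field $L_{j+1}$ has a nontrivial convex valuation $\nu$ with residue field $L_j$ and value group contained in $\R$. Lift $L_j$ to a subfield of $L_{j+1}$ containing $F$. By Kaplansky's theorem \cite{Kap42}, $L_{j+1}$ embeds as a valued field, over $L_j$, into the Hahn field $L_j((\tau^{\R}))$. Choose a field $k$ containing $L_j[i]$ and $\R$. On $k((\tau^\R))$ use the derivation $\partial=\tau\,d/d\tau$, whose constants are $k$.

If $q=0$, then \eqref{eq:step} holds because $\nu$ is nontrivial. Otherwise choose $w_1,\dots,w_q\in W_j$ representing a basis of $W_j/W_{j+1}$. Their images satisfy $0<\nu(w_l)<\infty$. By Taylor's formula in $K$, the image of $\exp w_l$ differs from its $n$-term Taylor polynomial by an element of valuation at least $n\,\nu(w_l)$, for all $n\geq 2$. So it equals the formal exponential series of $w_l$. Likewise, the image of $\cos w_l+i\sin w_l$ is the formal exponential series of $iw_l$.

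These series satisfy the differential equations in Ax's theorem. The $2q$ elements $w_l,iw_l$ are $\Q$-linearly independent and have positive valuation, so they are independent modulo $k$. Ax's theorem gives \eqref{eq:step}.
\end{proof}

\subsection{Elementary Equivalence}

\begin{lemma}[Boundary points]\label{lem:boundary}
If $X\subseteq K$ is existential over $u$, then its boundary lies in $\cl(u)$.
\end{lemma}

\begin{proof}
Put $F=\Lambda=\cl(u)$. Using $b\mapsto1/b$ outside $[-1,1]$, we may assume that
\[X=\{y_1:y\in[-1,1]^m,\ e(y)\in S\}\]
with $S$ semialgebraic over $F$. Let $b\notin F$ lie in the closure of $X$. It suffices to show that $b$ is an interior point.

First, $b\in X$. Otherwise an elementary extension $K^*$ contains a point $b^*$ of $X$ with $b^*-b$ infinitesimal relative to $K$. Lemma~\ref{lem:rigid} gives a witness $y$ with $y_1=b^*$ that is rigid over $F(b^*)$. A direction of $y$ over $F$ with $v_1=0$ is a direction over $F(b^*)$. So the directions over $F$ have dimension at most one, and $\delta(y)\le1$ by (b).

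By (a), each $y_j$ is the value at $b^*$ of a bounded function that is $\E$-definable over $K$. By o-minimality this function has one-sided limits at $b$. So $y$ is infinitesimally close, relative to $K$, to some $\bar y\in K^m$ with $\bar y_1=b$. Lemma~\ref{lem:ax} gives $\delta(\bar y)\ge1$. Apply Lemma~\ref{lem:val} to the convex hull $O$ of $K$ in $K^*$. It shows that $F(e(y))\subseteq O$. The residue map is therefore an embedding of this ordered field over $F$, and it sends $e(y)$ to $e(\bar y)$. Hence $e(\bar y)\in S$ and $b\in X$ after all.

Now choose a witness $y$ in $K$ with $y_1=b$ that is rigid over $F(b)$. By (a) it is not rigid over $F$. So it has a direction as in (c) with $v_1\ne0$. For small times, the corresponding integral curve preserves the signs of the polynomials that define $S$ and the cube. Its first coordinate covers a neighborhood of $b$.
\end{proof}

\begin{lemma}[Existential sentences]\label{lem:exist}
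Assume Schanuel's conjecture. Then $K$ and $\R$ satisfy the same existential sentences.
\end{lemma}

\begin{proof}
Put $F=\Q$ and $\Lambda=0$, and let $O$ be the ring of finite elements. Let $y$ be rigid over $\Q$. Then $\delta(y)\le0$ by (b). Schanuel's conjecture, applied to a basis of the span of $\st(y)$ together with $i$ times that basis, gives $\delta(\st y)\ge0$. By Lemma~\ref{lem:val}, $\st$ is an embedding of the ordered field $\Q(e(y))$. Thus
\begin{equation}\label{eq:same}
e(y)\text{ and }e(\st y)\text{ satisfy the same }\folr\text{ formulas.}
\end{equation}
Together with Lemma~\ref{lem:rigid}, this transfers existential sentences from $K$ to $\R$.

Conversely, an existential sentence that holds in $\R$ has a real witness $y^0$ that is rigid over $\Q$. So $y^0$ is a nonsingular zero of $p\circ e$ for some $p\in\Q[X]^m$. Choose a rational box with $y^0$ in its interior and no other real zero. Let $y$ minimize $\norm{p\circ e}^2$ on this box in $K$. Comparison with rational points near $y^0$ shows that the minimum is infinitesimal. Hence $\st(y)=y^0$. So $y$ is an interior point at which the Jacobian is invertible, and the vanishing of the gradient gives $p(e(y))=0$. Thus $y$ is rigid, and by \eqref{eq:same} it is a witness in $K$.
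\end{proof}

\begin{proposition}\label{prop:equiv}
Assume Schanuel's conjecture. Every model is elementarily equivalent to $\R$ in $\E$.
\end{proposition}

\begin{proof}
Let $K_1$ and $K_2$ be $\omega$-saturated elementary extensions of the given model and of $\R$. For finite tuples, write $u\sim u'$ if they satisfy the same existential formulas in $K_1$ and $K_2$. The empty tuples are related by Lemma~\ref{lem:exist}. It remains to show that $\sim$ has the back-and-forth property. By symmetry, let $u\sim u'$ and $b\in K_1$.

Suppose $b\in\cl(u)$, defined by $\psi(u,\cdot)$. Having one solution and having two solutions are both existential conditions. So $\psi(u',\cdot)$ defines a unique $b'$. For existential $\chi$, the statement $\chi(u,b)$ is equivalent to $\exists v\,(\psi(u,v)\land\chi(u,v))$. Hence $ub\sim u'b'$. The map $b\mapsto b'$ is an order isomorphism from $\cl(u)$ onto $\cl(u')$.

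Suppose $b\notin\cl(u)$. By saturation, choose $b'$ in the corresponding cut of $\cl(u')$. Let $\chi$ be existential. By o-minimality and Lemma~\ref{lem:boundary}, there are $c<b<d$ in $\cl(u)\cup\{\pm\infty\}$ such that $\chi(u,\cdot)$ is constant on $(c,d)$ and $\chi(u',\cdot)$ is constant on $(c',d')$. The interval $(c,d)$ contains an element of $\cl(u)$, so the two truth values agree by the first case. Again $ub\sim u'b'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Adjoining $b(u)$ as constant coordinates makes each ODE homogeneous. Over $K[i]$, write its matrix as $B(\Delta+N)B^{-1}$, where $\Delta$ is diagonal, $N$ is nilpotent and $\Delta N=N\Delta$. By uniqueness,
\[\gamma_a(s)=B\exp(s\Delta)\sum_{k<n}\frac{(sN)^k}{k!}\,B^{-1}a,\]
where $n$ is the dimension. The domain constraint bounds $s$ and $u$. So the entries of $s\Delta$ are bounded by a rational number that is independent of the model. Thus one $\E$-formula, quantifying over $B,\Delta,N$, defines the relevant part of the flow in all models.

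By Theorem~\ref{thm:models}(2) and induction, every bounded linear formula is equivalent in all models to one fixed $\E$-formula. If it is valid, then it holds in all models by Proposition~\ref{prop:equiv}. Hence it is provable.
\end{proof}

\section{Incompleteness Without Existence of the Flow}\label{sec:incomplete}

Open liveness needs no hypothesis on the flow. For open safety and for closed liveness, some such hypothesis is necessary.

\begin{theorem}[Incompleteness]\label{thm:incomplete}
Let $t_0=0$ and $T=1$. Neither of the following sets is computably enumerable:
\begin{enumerate}
\item the valid formulas \eqref{eq:safe} with $C$ compact and $P$ open;
\item the valid formulas \eqref{eq:live} with $C$ and $P$ compact.
\end{enumerate}
Hence no sound calculus with computably enumerable theorems is complete for either class.
\end{theorem}

\begin{proof}
The set of integer polynomials $D(n_1,\dots,n_k)$ without an integer zero is not computably enumerable \cite{Mat93}. Given $D$, consider the system
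\begin{gather*}
\tau'=1,\qquad\eta'=p'=a_j'=0,\qquad w'=v'=4(1-2\tau)w^2,\\
c_j'=-pa_jv's_j,\qquad s_j'=pa_jv'c_j\qquad(0\le j\le k),
\end{gather*}
where $v'$ on the right abbreviates its polynomial. Let $C$ be the compact set defined by
\[\tau=v=s_j=0,\quad c_j=1,\quad0\le\eta\le1,\quad3\le p\le4,\quad|a_j|\le1,\quad(1+\eta)w=1.\]
The solutions satisfy
\[w=\frac1{\eta+(1-2\tau)^2},\qquad v=w-\frac1{1+\eta},\qquad c_j+is_j=e^{ipa_jv}.\]
Put
\[G=(a_0v-1)^2+\sum_{j=0}^ks_j^2+D(a_1v,\dots,a_kv)^2.\]

If $G=0$ at some time, then $a_0v=1$ and $\sin p=0$, so $p=\pi$. Then $(a_1v,\dots,a_kv)$ is an integer zero of $D$. Conversely, let $n$ be an integer zero and let $V\ge\max(1,|n_1|,\dots,|n_k|)$. Take $p=\pi$, $a_0=1/V$ and $a_j=n_j/V$. For small $\eta>0$, the variable $v$ reaches $V$ before time $\frac12$, and there $G=0$. So safety for the open condition $G>0$ is valid if and only if $D$ has no integer zero. This proves (1).

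For (2), add the equation $y'=-(\Lie G)y^2$ and the initial condition $yG=1$. Initially $G=1+D(0)^2$, so $C$ remains compact. The solution has $y=1/G$, and it ceases to exist when $G$ reaches zero. Let $P$ be the union of two compact sets: the points of $C$ with $\eta=0$, and the translate of $C$ to $\tau=1$.

Trajectories with $\eta=0$ start in $P$. A trajectory with $\eta>0$ can meet $P$ only at time $1$. If it exists until then, all coordinates except $\tau$ have returned to their initial values, so it does meet $P$. Liveness is therefore valid if and only if $G$ never vanishes for $\eta>0$, that is, if and only if $D$ has no integer zero.
\end{proof}

\section{Conclusion}

The axiomatization that is complete for open properties of compact IVPs proves exactly the formulas about polynomial differential equations that second-order arithmetic proves. Completeness questions for it thereby become questions of analysis and number theory. This gives completeness beyond open properties: unconditionally for several classes, and under Schanuel's conjecture for all bounded linear formulas.

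Two problems remain open. The first is whether \Zt, and hence \dL, proves every true closed property of a nonlinear compact IVP whose flow exists. The second is whether Theorem~\ref{thm:main} survives when domain constraints are restricted to real arithmetic.

\appendix
\section{\dL{} Axiomatization}\label{app}

The calculus is that of \cite[Appendix~A]{PQ25}. The completeness proofs above use first-order logic, all valid formulas of real arithmetic, \ax{dInv}, the duality $\dia{\alpha}P\leftrightarrow\neg[\alpha]\neg P$, and the following axioms and rules. In $[\&]$ and \ax{RI} the ODE contains a clock $t'=1$. The variables $y$ and $t_0$ are fresh. Axioms $\dia{'}$ and \ax{BDG} are shown in the special cases that are needed.

{\small
\begin{align*}
\ax{G}\quad&\text{from }P\text{ infer }[\alpha]P\\
\ax{K}\quad&[\alpha](P\rightarrow R)\rightarrow([\alpha]P\rightarrow[\alpha]R)\\
\ax{V}\quad&P\rightarrow[\alpha]P\qquad\text{(no free variable of $P$ evolves in $\alpha$)}\\
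\ax{B}'\quad&\dia{\alpha}\exists y\,P\leftrightarrow\exists y\,\dia{\alpha}P\\
\dia{'}\quad&\dia{t'=1}P(t)\leftrightarrow\exists s{\ge}0\ P(t+s)\\
\ax{DX}\quad&[x'=f\dom Q]P\leftrightarrow(Q\rightarrow P\land[x'=f\dom Q]P)\\
\ax{dC}\quad&[x'=f\dom Q]R\land[x'=f\dom Q\land R]P\rightarrow[x'=f\dom Q]P\\
\ax{DG}\quad&[x'=f\dom Q]P\leftrightarrow\exists y\,[x'=f,\,y'=a(x)y+b(x)\dom Q]P\\
\ax{DGi}\quad&[x'=f\dom Q]P\rightarrow\forall y\,[x'=f,\,y'=g(x,y)\dom Q]P\\
\ax{BDG}\quad&[t'=1,y'=g]\norm{y}^2\le M\rightarrow\big([t'=1]P(t)\leftrightarrow[t'=1,y'=g]P(t)\big)\\
[\&]\quad&[x'=f\dom Q]P\leftrightarrow\forall t_0{=}t\ [x'=f]\big([x'=-f](t\ge t_0\rightarrow Q)\rightarrow P\big)\\
\ax{Uniq}\quad&\dia{x'=f\dom Q_1}P\land\dia{x'=f\dom Q_2}P\leftrightarrow\dia{x'=f\dom Q_1\land Q_2}P\\
\ax{Dadj}\quad&\dia{x'=f(x)\dom Q(x)}\,x=y\leftrightarrow\dia{y'=-f(y)\dom Q(y)}\,y=x\\
\ax{RI}\quad&[x'=f]P\leftrightarrow\forall y\,[x'=f\dom P\lor x=y]\big(x=y\rightarrow P\land\dia{x'=f\dom P\lor x=y}\,x\ne y\big)
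\end{align*}}

\end{document}
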